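\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\GK}{\mathrm{GKdim}\,}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\ann}{\mathrm{ann}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title{Affine orders in free fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every finitely generated Ore subalgebra of a free field is shown to be
commutative, and every finitely generated semiprime Goldie algebra of
matrices over a free field to have Gelfand--Kirillov dimension at most
one. Hence a free field of rank at least two is not the quotient ring of
any affine algebra. This and a separate example answer two questions
that Huang, Tang, Wang and Zhang raised in their work on the finite
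generation of noetherian Hopf algebras.
\end{abstract}
\maketitle

\section{Introduction}
The familiar finitely generated division algebras, such as function
fields of varieties or the skew fields attached to Weyl algebras,
finite-dimensional Lie algebras and torsion-free polycyclic groups, have
the form
\begin{equation}\label{order}
  E=\{b^{-1}c \mid b,c\in B,\ b\neq 0\}
\end{equation}
for a subalgebra $B$ that is affine, that is, finitely generated as an
algebra. Such a left order $B$ is a left Ore domain and serves as an
affine model of $E$.

We show that a finitely generated division algebra need not have an
affine model. The example is Cohn's free field, and the failure extends
to all of its noncommutative division subalgebras:

\begin{thm}\label{main}
Let $k$ be any field, $X$ a finite set with at least two elements, and
$D$ the free field on $X$ over $k$.
\begin{enumerate}
\item[1.] An affine subalgebra of $D$ that is a left or right Ore domain
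is commutative.
\item[2.] Let $R\subseteq M_m(D)$ be an affine subalgebra with prime
radical $N$. Suppose that $R/N$ is left or right Goldie, as is the case
if $R$ is left or right noetherian. Then
$$
  N^m=0,\qquad \GK R/N\le 1.
$$
In particular, $R/N$ is a finite module over its centre and $R$
satisfies a polynomial identity.
\item[3.] The affine subalgebra $k\langle X\rangle$ is epimorphic in
$D$, but $D$ has no affine pseudo-birational subalgebra. No matrix ring
$M_m(D)$ is the classical left or right quotient ring of an affine
algebra.
\end{enumerate}
\end{thm}

The terms in the last part come from \cite{HTWZ} and are recalled in
Section~\ref{questions}. They were introduced to study the question of
Wu and Zhang whether every noetherian Hopf algebra $H$ is affine
\cite[Question~5.1]{WZ}, see also \cite{Br}. Huang, Tang, Wang and Zhang
show that $H$ always has an affine epimorphic subbialgebra. They also
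show that $H$ is affine as soon as $H$ has an affine pseudo-birational
subalgebra, or its quotient by the prime radical has an affine regular
pseudo-birational subalgebra. They pass from the first kind of
subalgebra to the second when $H$ contains no free algebra on two
generators, and they ask:
\begin{itemize}
\item \cite[Question~2.6]{HTWZ} If a semiprime left Goldie algebra has
an affine epimorphic subalgebra, does it have an affine regular
pseudo-birational subalgebra?
\item \cite[Question~2.7]{HTWZ} Is an affine epimorphic subbialgebra of
a noetherian Hopf algebra pseudo-birational?
\end{itemize}
A positive answer to either would have settled the question of Wu and
Zhang. Both answers are negative: the first by Theorem~\ref{main}, since
a division algebra is semiprime Goldie, and the second by the elementary
Example~\ref{monoid}. The question of Wu and Zhang itself remains open.
The free field does not lead to a counterexample to it, since no Hopf
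algebra, affine or not, is a left order in $D$ (Theorem~\ref{hopf}).

Commutative subfields and centralisers in $D$ were studied by Cohn
\cite{Co78} and Schofield \cite{Sch}, and the fact that commutative
subfields have transcendence degree at most one goes back to their work.
Elek proved that $D$ is not amenable \cite{El}, which excludes affine
orders of subexponential growth. But neither exponential growth nor the
presence of free subalgebras prevents an affine algebra from being an
order, as polycyclic group algebras show. Theorem~\ref{main} makes no
assumption on growth.

The proof evaluates $R$ on generic $n\times n$ matrices and expands
about a point. The leading Taylor coefficients of an element can be read
off from derivations, and these lift to derivations with values in $D$
because $k\langle X\rangle$ is free. On the ideal of elements that
vanish to a given order the lifted derivations are $R$-linear, so the
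Ore condition confines their values to a line over $D$. This bounds the
number of independent leading terms uniformly in the order of vanishing,
and linear growth follows. The derivations are a version of Fox's free
derivatives \cite{Fox}; the use of derivations to study free fields is
due to Schofield \cite{Sch}, and that of generic matrices to Amitsur
\cite{Am}.

\section{Preliminaries on free fields}
\subsection{Notation and standard facts}\label{standard}
We fix $k$ and $X$ as in Theorem~\ref{main} and an algebraic closure
$\bar k$ of $k$. Algebras are unital $k$-algebras, and subalgebras
contain the unit. For a division algebra $E$, we regard the space $E^m$
of rows as an $(E,M_m(E))$-bimodule. The rank $\rk_E$ of a matrix is the
dimension of the left span of its rows.

Let $R$ be semiprime left Goldie. Then its regular elements form a left
Ore set, the quotient ring is semisimple and is flat as a right
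$R$-module, and $R/P$ is left Goldie for every minimal prime $P$, see
\cite{GW}.

A semiprime affine algebra of Gelfand--Kirillov dimension at most one is
a finite module over its centre, which is noetherian \cite{SW,SSW}. If
such an algebra is prime, then all its proper quotients are
finite-dimensional, because a nonzero ideal contains a regular element
and factoring this out lowers the dimension by at least one
\cite[Proposition~3.15]{KL}.

\subsection{The free field \cite{Co06}}
Put $F:=k\langle X\rangle$. The inner rank of a $p\times q$ matrix over
$F$ is the least $r$ for which it is the product of a $p\times r$ and an
$r\times q$ matrix over $F$. A square matrix is full if its inner rank
equals its size. The free field $D$ is the universal localisation of $F$
at all full matrices. We use two facts about it.
\begin{enumerate}
\item[(F1)] $D$ is a division algebra containing $F$, and for a matrix
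over $F$ the rank over $D$ equals the inner rank
\cite[Section~7.5]{Co06}.
\item[(F2)] Every full matrix over $F$ becomes invertible under some
homomorphism $F\to M_n(k)$.
\end{enumerate}

For infinite $k$, (F2) is the specialisation theorem of Amitsur and
Cohn, see \cite{Am} and \cite[Section~6.2]{Co95}, and \cite{DM} for a
quantitative version. The case of finite $k$ follows from this. Indeed,
for each finite extension $K$ of $k$, a full matrix is invertible over
$D\otimes_k K$. As this ring has finite dimension over $D$, the matrix
is full over $K\langle X\rangle$. So it is full over
$\bar k\langle X\rangle$ and becomes invertible under a homomorphism
$F\to M_n(K)$ for some $n$ and some finite $K$. Finally, $M_n(K)$ embeds
in $M_{n[K:k]}(k)$.

Reversing words and transposing matrices preserves fullness, so $M_m(D)$
has an anti-automorphism. It is therefore enough to prove the left-hand
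statements in Theorem~\ref{main}.

\subsection{Specialisation}
The following subalgebras of $D$ are small enough to have
finite-dimensional modules.

\begin{dfn}
For a full matrix $A$ over $F$, we denote by $\Lambda_A$ the subalgebra
of $D$ generated by $F$ and the entries of $A^{-1}$.
\end{dfn}

Block diagonal sums of full matrices are full, so every affine
subalgebra of $M_m(D)$ lies in $M_m(\Lambda_A)$ for some $A$. The next
lemma is a standard consequence of (F1).

\begin{lem}\label{special}
Let $E$ be a division algebra and $\varphi:F\to M_n(E)$ a homomorphism
for which $\varphi(A)$ is invertible. Then $\varphi$ extends uniquely to
$\Lambda_A$, and
$$
  \rk_E\,\varphi(M)\le n\,\rk_D\,M
$$
for every matrix $M$ over $\Lambda_A$.
\end{lem}
\begin{proof}
Consider expressions $UC^{-1}V$, where $U,C,V$ are matrices over $F$ and
$C$ is block upper triangular with diagonal blocks equal to $A$ or $1$.
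The identities
\begin{align*}
 UC^{-1}V+U'C'^{-1}V'
 &=\begin{pmatrix}U&U'\end{pmatrix}
   \begin{pmatrix}C&0\\0&C'\end{pmatrix}^{-1}
   \begin{pmatrix}V\\V'\end{pmatrix},\\
 UC^{-1}V\cdot U'C'^{-1}V'
 &=\begin{pmatrix}U&0\end{pmatrix}
   \begin{pmatrix}C&-VU'\\0&C'\end{pmatrix}^{-1}
   \begin{pmatrix}0\\V'\end{pmatrix}
\end{align*}
show that every matrix $M$ over $\Lambda_A$ has such an expression. If
$M=UC^{-1}V$ and $C$ has size $c$, then
\begin{equation}\label{border}
  B:=\begin{pmatrix}C&V\\U&0\end{pmatrix}
\end{equation}
has rank $c+\rk_D\,M$ over $D$. By (F1) this is its inner rank over $F$.
Since $\varphi(C)$ is invertible, we get
$$
  nc+\rk_E\bigl(\varphi(U)\varphi(C)^{-1}\varphi(V)\bigr)
  =\rk_E\,\varphi(B)\le n(c+\rk_D\,M).
$$
The case $M=0$, applied to the difference of two expressions, shows that
$\varphi(M):=\varphi(U)\varphi(C)^{-1}\varphi(V)$ depends only on $M$.
The two identities show that this defines a homomorphism on $\Lambda_A$,
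and the displayed inequality is the asserted one. Uniqueness is clear.
\end{proof}

\subsection{Generic matrices \cite{Am,Ro}}\label{generic}
Fix a full matrix $A$ and write $\Lambda:=\Lambda_A$. We call $n$
admissible if some homomorphism $F\to M_n(k)$ makes $A$ invertible.
Admissible numbers exist by (F2), and their multiples are admissible.

For admissible $n$, let $\xi=(\xi_{x,i,j})$ be a family of commuting
variables indexed by $x\in X$ and $1\le i,j\le n$, and send $x$ to the
generic matrix $(\xi_{x,i,j})_{i,j}$. The image of $A$ has a nonzero
determinant $\Delta_n\in k[\xi]$. So Lemma~\ref{special} gives a
homomorphism
$$
  \rho_n:\Lambda\to M_n(\mathcal O_n),\qquad
  \mathcal O_n:=k[\xi][\Delta_n^{-1}].
$$
By a theorem of Amitsur, the generic matrices and $\bar k$ lie in a
division subalgebra $U_n$ of $M_n(\bar k(\xi))$, see
\cite[Section~3.2]{Ro}. A square matrix over $U_n$ is either invertible
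over $U_n$ or a zero divisor. Hence $\rho_n(A)$ is invertible over $U_n$
and $\rho_n(\Lambda)\subseteq U_n$.

\begin{lem}\label{separate}
Let $n_0$ be admissible and put $n_i:=i!\,n_0$. Then the ideals
$\ker\rho_{n_i}$ form a descending chain with zero intersection.
\end{lem}
\begin{proof}
Let $n$ be admissible. Specialise the generic matrices of size $qn$ to
block diagonal matrices with $q$ equal generic blocks. This sends
$\Delta_{qn}$ to $\Delta_n^q$, and it sends $\rho_{qn}(\lambda)$ to the
sum of $q$ copies of $\rho_n(\lambda)$. Thus
$\ker\rho_{qn}\subseteq\ker\rho_n$.

Now let $0\neq\lambda=UC^{-1}V\in\Lambda$. The matrix $B$ in
(\ref{border}) is then full. By (F2) some $\varphi:F\to M_n(k)$ makes
both $A$ and $B$ invertible, and then $\varphi(\lambda)$ is invertible.
As $\varphi$ is a specialisation of $\rho_n$, we have
$\rho_n(\lambda)\neq0$. Since $n$ divides $n_i$ for large $i$, the claim
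follows.
\end{proof}

\subsection{Epimorphic and pseudo-birational subalgebras
\cite{HTWZ}}\label{questions}
These are the notions used in the two questions from the introduction.

\begin{dfn}
A subalgebra $B\subseteq R$ is epimorphic if the multiplication
$R\otimes_B R\to R$ is bijective. It is pseudo-birational if for any
$r_1,\ldots,r_t\in R$ there is a nonzero $b\in B$ with $br_i\in B$ for
all $i$. It is regular pseudo-birational if $b$ can always be chosen
regular in $B$.
\end{dfn}

The first condition says that $B\to R$ is an epimorphism of rings. It
holds whenever $R$ is generated by $B$ and the entries of inverses of
matrices over $B$. In particular, $F$ is epimorphic in $D$. A subalgebra
of a division algebra is pseudo-birational precisely when it is a left
order in the sense of (\ref{order}).

The second of the two questions can be answered directly, using a group
of the kind that appears in \cite[Example~4.1]{HTWZ}.

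\begin{ex}\label{monoid}
Let $\alpha:=(3+\sqrt5)/2$, and let $G$ be the group generated by the
maps
$$
  s:z\mapsto\alpha z,\qquad t:z\mapsto\alpha z+1
$$
of the real line. As $\alpha$ is a unit of
$\mathbb Z[\alpha]\simeq\mathbb Z^2$, the group
$G\subseteq\mathbb Z[\alpha]\rtimes\langle\alpha\rangle$ is polycyclic.
So $H:=kG$ is a noetherian Hopf algebra \cite{Ha}.

A word of length $\ell$ in $s,t$ is the map
$z\mapsto\alpha^\ell z+\sum_{i=1}^{\ell}\epsilon_i\alpha^{i-1}$, where
$\epsilon_i$ is $0$ or $1$ according as the $i$-th letter is $s$ or $t$.
Since $\alpha>2$, different words give different maps. Hence the
subbialgebra $B\subseteq H$ generated by $s$ and $t$ is a free algebra.
It is affine, and it is epimorphic because $H$ is generated by
$s^{\pm1},t^{\pm1}$.

If $b\in B$ satisfies $bs^{-1}\in B$ and $bt^{-1}\in B$, then
$b\in Bs\cap Bt=0$. So $B$ is not pseudo-birational, and
\cite[Question~2.7]{HTWZ} has a negative answer.
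\end{ex}

\section{Derivations and growth}
\subsection{Free derivatives along a module \cite{Fox}}
We keep $\Lambda=\Lambda_A$. Let $T=k^t$ be a left $\Lambda$-module,
given by $\theta:\Lambda\to M_t(k)$. For any left $\Lambda$-module $V$,
we identify the bimodule $\mathrm{Hom}_k(T,V)$ with the space $V^t$ of
rows. A derivation with values in it is a linear map
$\eta:\Lambda\to V^t$ such that
\begin{equation}\label{leibniz}
  \eta(\lambda\mu)=\lambda\,\eta(\mu)+\eta(\lambda)\,\theta(\mu).
\end{equation}
It is determined by its values on $X$. Indeed, these determine it on
$F$, and applying (\ref{leibniz}) to $AA^{-1}=1$ then determines it on
the entries of $A^{-1}$.

\begin{lem}\label{fox}
There are $g\ge0$ and a linear map $\partial:\Lambda\to\Lambda^g$ with
the following properties.
\begin{enumerate}
\item[1.] $\partial(\lambda\mu)=\lambda\,\partial(\mu)$ for
$\lambda\in\Lambda$ and $\mu\in\ann\,T$.
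\item[2.] Let $0\to V\to T'\to T\to0$ be an exact sequence of
$\Lambda$-modules. If $\lambda$ annihilates $T$ and $V$, and all
components of $\partial\lambda$ annihilate $V$, then $\lambda$
annihilates $T'$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the subalgebra
$$
  \mathcal T:=\begin{pmatrix}\Lambda&\Lambda^t\\0&M_t(k)\end{pmatrix}
  \subseteq M_{1+t}(D).
$$
For $x\in X$ and $1\le p\le t$, define a homomorphism $F\to\mathcal T$
by
$$
  y\mapsto\begin{pmatrix}y&\delta_{xy}e_p\\0&\theta(y)\end{pmatrix},
  \qquad y\in X,
$$
where $e_p$ is the $p$-th unit row. The image of $A$ is invertible over
$\mathcal T$, since $A$ is invertible over $\Lambda$ and $\theta(A)$
over $k$. By Lemma~\ref{special} the homomorphism extends to $\Lambda$,
and the extension takes values in $\mathcal T$. Its diagonal entries are
the identity and $\theta$, so its upper right corner is a derivation
$\partial_{x,p}:\Lambda\to\Lambda^t$. Let $\partial$ be the row formed
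by all the $\partial_{x,p}$. Then 1.~follows from (\ref{leibniz}).

For 2., split the sequence over $k$. The action on $T'=V\oplus T$ is
$$
  \lambda(v,w)=(\lambda v+\eta(\lambda)w,\ \lambda w)
$$
for a derivation $\eta:\Lambda\to V^t$. Write
$\eta(x)=(v_{x,1},\ldots,v_{x,t})$ for $x\in X$. Then
$$
  \eta(\lambda)=\sum_{x,p}\partial_{x,p}(\lambda)\,v_{x,p},
$$
where each component of the row $\partial_{x,p}(\lambda)$ acts on
$v_{x,p}$, because both sides are derivations and they agree on $X$.
Under the hypotheses of 2.~we get $\eta(\lambda)=0$, hence
$\lambda T'=0$.
\end{proof}

\subsection{The rank estimate}
The Ore condition will enter only through the flatness hypothesis of the
next theorem. The essential point is that the bound does not depend on
$T$ or $e$.

\begin{thm}\label{estimate}
Let $R\subseteq M_m(\Lambda)$ be a subalgebra for which $D^m$ is a flat
right $R$-module. Let $S$ be a $\Lambda$-module of dimension $n$, and
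let
$$
  0\to S^{\oplus e}\to T'\to T\to0
$$
be an exact sequence of finite-dimensional $\Lambda$-modules with
$\ann\,T\subseteq\ann\,S$. Then the ideals
$$
  L:=R\cap M_m(\ann\,T),\qquad L':=R\cap M_m(\ann\,T')
$$
satisfy $\dim_k L/L'\le(mn)^2$.
\end{thm}
\begin{proof}
Take $\partial$ for $T$ as in Lemma~\ref{fox} and apply it entrywise.
Thus $\partial r$ is an $m\times mg$ matrix over $\Lambda$ for $r\in L$,
and $\partial(r'r)=r'\,\partial r$ for $r'\in R$. Hence
$$
  D^m\otimes_R L\to D^{mg},\qquad v\otimes r\mapsto v\,\partial r
$$
is a well-defined map of left $D$-spaces. Its image contains every row
of every $\partial r$. By flatness, $D^m\otimes_R L$ embeds in
$D^m\otimes_R R=D^m$. So any matrix obtained by stacking finitely many
of the $\partial r$ has rank at most $m$ over $D$.

Let $\varphi:\Lambda\to M_n(k)$ be the action on $S$. By
Lemma~\ref{special}, the image of such a stack under $\varphi$ has rank
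at most $mn$ over $k$. Therefore the rows of all the matrices
$\varphi(\partial r)$, $r\in L$, lie in a single $k$-space of dimension
at most $mn$. Each of these matrices has $mn$ rows, so the linear map
$$
  L\ni r\mapsto\varphi(\partial r)
$$
has an image of dimension at most $(mn)^2$. By the second part of
Lemma~\ref{fox}, applied to the entries of $r$, its kernel is contained
in $L'$.
\end{proof}

\subsection{Linear growth}
We now apply this to the truncated Taylor expansions of $\rho_n$, which
we extend entrywise to $M_m(\Lambda)$.

\begin{cor}\label{growth}
Let $R\subseteq M_m(\Lambda)$ be an affine subalgebra for which $D^m$ is
a flat right $R$-module. Then $\GK\rho_n(R)\le1$ for every admissible
$n$.
\end{cor}
\begin{proof}
As $n$ is admissible, there is a $k$-rational point at which $\Delta_n$
does not vanish. Let $\m\subset\mathcal O_n$ be its maximal ideal. Via
$\rho_n$, the spaces of columns
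$$
  T_j:=(\mathcal O_n/\m^j)^n,\qquad j\ge1,
$$
are finite-dimensional $\Lambda$-modules. They all map onto $S:=T_1$,
which has dimension $n$, and the kernel $(\m^j/\m^{j+1})^n$ of
$T_{j+1}\to T_j$ is a direct sum of copies of $S$.

The ideal $L_j:=R\cap M_m(\ann\,T_j)$ consists of those $r\in R$ for
which all entries of $\rho_n(r)$ lie in $\m^j$. Clearly
$\dim_k R/L_1\le(mn)^2$, so Theorem~\ref{estimate} gives
\begin{equation}\label{linear}
  \dim_k R/L_j\le(mn)^2j,\qquad j\ge1.
\end{equation}

Let $W\subseteq R$ be a finite-dimensional generating subspace
containing $1$. Choose $b$ and $c$ such that all entries of the matrices
in $\Delta_n^b\rho_n(W)$ are polynomials of degree at most $c$. Then
those in $\Delta_n^{b\ell}\rho_n(W^\ell)$ are polynomials of degree at
most $c\ell$. A nonzero polynomial of degree at most $c\ell$ does not
vanish to order $c\ell+1$ at any point. So $\rho_n$ is zero on
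$W^\ell\cap L_{c\ell+1}$, and (\ref{linear}) yields
$$
  \dim_k\rho_n(W^\ell)\le(mn)^2(c\ell+1).\qedhere
$$
\end{proof}

\section{Orders and the proof of Theorem~\ref{main}}
\subsection{The case of a domain}
We begin with $m=1$, which is all that is needed for
\cite[Question~2.6]{HTWZ}.

\begin{thm}\label{domain}
An affine left Ore subalgebra $R\subseteq D$ is commutative.
\end{thm}
\begin{proof}
Choose $A$ with $R\subseteq\Lambda_A$. The left quotient division ring
of $R$ embeds in $D$. It is flat as a right $R$-module and $D$ is free
over it, so $D$ is a flat right $R$-module.

Let $n$ be admissible, and let $\bar R_n\subseteq U_n$ be the
$\bar k$-span of $\rho_n(R)$. This is an affine $\bar k$-algebra and a
domain. By Corollary~\ref{growth} it has Gelfand--Kirillov dimension at
most one, so it is a finite module over its centre. Its quotient
division ring is thus finite-dimensional over a central subfield of
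transcendence degree at most one over $\bar k$. By Tsen's theorem it is
commutative.

Hence every commutator in $R$ lies in $\ker\rho_n$ for all admissible
$n$. By Lemma~\ref{separate} it is zero.
\end{proof}

This proves the first part of Theorem~\ref{main}. It also shows that a
noncommutative division subalgebra of $D$ has no affine left order. In
view of Section~\ref{questions}, the algebra $D$ has the affine
epimorphic subalgebra $F$ but no affine pseudo-birational subalgebra.

\subsection{The general case}
For matrices we must first produce the flatness required in
Corollary~\ref{growth}, and then pass from the algebras $\rho_n(R)$ back
to $R$. Both steps use the following lemma.

\begin{lem}\label{primes}
Let $E$ be a division algebra and $R\subseteq M_m(E)$ a subalgebra with
prime radical $N$.
\begin{enumerate}
\item[1.] $R$ has at most $m$ minimal primes, and $N^m=0$.
\item[2.] If $P$ is a minimal prime and $R/P$ is left Goldie, then there
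is an embedding $R/P\subseteq M_{m'}(E)$ for which $E^{m'}$ is a flat
right $R/P$-module.
\end{enumerate}
\end{lem}
\begin{proof}
Take a composition series $0=V_0\subset\cdots\subset V_s=E^m$ of
$(E,R)$-bimodules, so $s\le m$. Let $P_i\subset R$ be the annihilator of
$V_i/V_{i-1}$. As this bimodule is simple, $P_i$ is prime. We have
$P_s\cdots P_1=0$, so every minimal prime is one of the $P_i$. This
gives 1.

For 2., choose $i$ with $P=P_i$. A basis of $V_i/V_{i-1}$ gives an
embedding $R':=R/P\subseteq M_{m'}(E)$ for which $E^{m'}$ is a simple
$(E,R')$-bimodule. Its dual, the space $Z$ of columns, is then a simple
$(R',E)$-bimodule, and $R'$ acts faithfully on it.

By the left Ore condition, the elements of $Z$ that are killed by a
regular element of $R'$ form a subbimodule. If this were $Z$, a single
regular element would kill a basis and hence all of $Z$, which is
impossible. So regular elements act injectively on $Z$, and are
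invertible in $M_{m'}(E)$. Thus $E^{m'}$ is a right module over the left
quotient ring $Q$ of $R'$. It is projective over $Q$ because $Q$ is
semisimple, and $Q$ is flat as a right $R'$-module.
\end{proof}

\begin{thm}\label{prime}
Let $R\subseteq M_m(D)$ be a prime affine subalgebra for which $D^m$ is
a flat right $R$-module. Then $\GK R\le1$.
\end{thm}
\begin{proof}
Choose $A$ with $R\subseteq M_m(\Lambda_A)$, take $n_i$ as in
Lemma~\ref{separate}, and let $K_i$ be the kernel of $\rho_{n_i}$ on
$R$. The $K_i$ form a descending chain with zero intersection. Let
$\Pi_i$ be the set of primes of $R$ that are minimal over $K_i$, and let
$N_i$ be their intersection. Since $R/K_i$ embeds in $M_m(U_{n_i})$,
Lemma~\ref{primes} and Corollary~\ref{growth} give
$$
  |\Pi_i|\le m,\qquad N_i^m\subseteq K_i,\qquad
  \GK R/P\le1\quad\text{for }P\in\Pi_i.
$$

We claim that the sets $\Pi_i$ are eventually constant. Each $P\in\Pi_i$
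contains some $P'\in\Pi_{i+1}$. All proper quotients of $R/P'$ are
finite-dimensional by Section~\ref{standard}, so $P=P'$ if $P$ has
infinite codimension. Thus the members of infinite codimension in
$\Pi_i$ also belong to $\Pi_{i+1}$. There are at most $m$ of them, so
they are the same for all large $i$.

For such $i$, suppose that $P\in\Pi_i$ has finite codimension. If $P'$
had infinite codimension, it would lie in $\Pi_i$ and be properly
contained in $P$, against the minimality of $P$. So $P'$ is a prime of
finite codimension, hence maximal, and again $P=P'$. Therefore
$\Pi_i\subseteq\Pi_{i+1}$ for all large $i$, and the bound
$|\Pi_i|\le m$ proves the claim.

Let $N_\infty$ be the eventual value of $N_i$. Then
$N_\infty^m\subseteq\bigcap_iK_i=0$, so $N_\infty=0$ as $R$ is prime.
Thus $R$ embeds in the finite product $\prod_{P\in\Pi_i}R/P$ for large
$i$, and $\GK R\le1$.
\end{proof}

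We can now finish the proof of Theorem~\ref{main}. Let $R$ be as in its
second part, with $R/N$ left Goldie. By Lemma~\ref{primes}, $N^m=0$ and
there are finitely many minimal primes $P$. Each $R/P$ is affine and
left Goldie, so Lemma~\ref{primes} and Theorem~\ref{prime} give
$\GK R/P\le1$. Since $R/N$ embeds in the product of the $R/P$, we have
$\GK R/N\le1$. The remaining assertions of the second part follow from
Section~\ref{standard} and the nilpotency of $N$.

Finally, an affine left order in $M_m(D)$ would be prime left Goldie,
and hence a finite module over its centre. Then $M_m(D)$ would be
finite-dimensional over its centre, which is impossible as it contains
the free algebra $F$. This completes the proof.

\begin{ex}
Let $x,y\in X$ be distinct. The algebra $M_m(k[x])$ shows that dimension
one occurs, and that commutativity fails for $m\ge2$. The affine
subalgebra
$$
  R=\begin{pmatrix}k[x]&k[x]k[y]\\0&k[y]\end{pmatrix}\subseteq M_2(D)
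$$
has $R/N\simeq k[x]\times k[y]$ and $\GK R=2$, so one has to factor out
$N$. The algebra $R=D$ shows that the hypothesis of affineness is
needed.
\end{ex}

\subsection{Hopf orders}
Theorem~\ref{main} leaves open whether some non-affine noetherian Hopf
algebra has $D$ as its quotient ring. We exclude this by the classical
passage from Hochschild cohomology to cohomology with adjoint
coefficients \cite[Chapter~X]{CE}, \cite{BZ}, which we write out in
degree one. Here $\varepsilon$ and $S$ denote the counit and the
antipode, and we use Sweedler's notation.

\begin{thm}\label{hopf}
No Hopf algebra over $k$ is isomorphic as an algebra to a left order in
$D$.
\end{thm}
\begin{proof}
By \cite{Le}, $D$ embeds in the Malcev--Neumann field $k((\Gamma))$ of
the free group $\Gamma$ on $X$. So $D\otimes_kD^\op$ embeds in the
division ring $\mathcal U:=D^\op((\Gamma))$. We make $\mathcal U$ a
$D$-bimodule by $a\cdot u\cdot b:=(a\otimes b)u$.

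Choose distinct $x,y\in X$. There is a derivation
$\delta:F\to\mathcal U$ with $\delta(x)=1$ and $\delta(y)=0$. It extends
to $D$, since the associated homomorphism from $F$ to the square-zero
extension $D\oplus\mathcal U$ makes all full matrices invertible. It is
not inner. Indeed, $y\cdot u-u\cdot y=(y\otimes1-1\otimes y)u$ vanishes
only for $u=0$, whereas $\delta(y)=0$ and $\delta\neq0$.

Suppose that a Hopf algebra $H$ is a left order in $D$. The map
$$
  \tau:H\to H\otimes_kH^\op\subseteq\mathcal U,\qquad
  h\mapsto h_{(1)}\otimes S(h_{(2)})
$$
is an algebra homomorphism. It is injective because
$(\mathrm{id}\otimes\varepsilon)\tau=\mathrm{id}$. For
$\gamma(h):=\delta(h_{(1)})\cdot S(h_{(2)})$, the Leibniz rule gives
$$
  \gamma(hh')=\tau(h)\gamma(h')+\varepsilon(h')\gamma(h).
$$
Fix $0\neq h_0\in\ker\varepsilon$ and put
$u:=\tau(h_0)^{-1}\gamma(h_0)$. For $h\in\ker\varepsilon$, the Ore
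condition gives $a,a_0\in H$ with $a\neq0$ and $ah=a_0h_0$. Then
$$
  \tau(a)\gamma(h)=\tau(a_0)\gamma(h_0)=\tau(a)\tau(h)u,
$$
so $\gamma(h)=\tau(h)u$. As $\gamma(1)=0$, we obtain
$\gamma(h)=\tau(h)u-\varepsilon(h)u$ for all $h\in H$, and hence
$$
  \delta(h)=\gamma(h_{(1)})\cdot h_{(2)}=h\cdot u-u\cdot h.
$$
Two derivations that agree on $H$ agree on its quotient ring $D$. So
$\delta$ is inner, a contradiction.
\end{proof}

\end{document}
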